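\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dx}{\,\mathrm{d}x}

\title[Weak* derivatives of Sobolev maps via duality]{A short approach to weak* derivatives of metric space valued Sobolev maps via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Creutz and Evseev that characterizes Sobolev maps by weak* derivatives. It uses no absolute continuity on lines and no pointwise differentiation. We also shorten the proof of their triviality theorem for the Kuratowski embedding.
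\end{abstract}

\maketitle

\section{Introduction}

\subsection{Objective}
Let $\Omega\subset\mathbb{R}^n$ be open and $p\in[1,\infty)$. Reshetnyak \cite{Res97} defined Sobolev maps from $\Omega$ to a metric space by composing them with real valued functions. Haj{\l}asz and Tyson \cite{HT08} proposed instead to embed the target into the dual $Y^*$ of a separable Banach space and to integrate by parts. With Bochner integrable derivatives, the two approaches agree for $Y^*$-valued maps only if $Y^*$ has the Radon--Nikod\'ym property \cite{CJPR21}. Creutz and Evseev \cite{CE21} showed that they always agree if the derivatives are merely required to be weak* measurable. See also Caama\~no, Jaramillo and Prieto \cite{CJP22}.

The proofs of this theorem that we know of all pass through curves. In \cite{CE21} one constructs representatives that are absolutely continuous on almost every line, differentiates them in the weak* sense, compares the result with the metric derivative, and reassembles the lines by Fubini's theorem. The extension to nonseparable preduals in \cite{CE23} takes ultralimits of difference quotients of such representatives, and it relies on \cite{CE21} for the converse inclusion. Evseev \cite{Evs25} applies Banach limits to the same representatives to obtain derivatives that act on all Lipschitz functions.

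Our objective is to show that none of these steps is needed. One inclusion follows from the Hahn--Banach theorem and the duality of $L^1$ and $L^\infty$. The other follows by discarding countably many null sets.

\subsection{Definitions and main results}
All Banach spaces are real. For a Banach space $V$, the Bochner space $L^p(\Omega;V)$ is formed by the measurable, essentially separably valued maps $f\colon\Omega\to V$ with $\|f\|\in L^p(\Omega)$.

\begin{defn}\label{def:W}
A map $f\in L^p(\Omega;V)$ belongs to $W^{1,p}(\Omega;V)$ if there are $f_1,\dots,f_n\in L^p(\Omega;V)$ such that, as Bochner integrals,
\begin{equation}\label{eq:parts}
\int_\Omega \partial_j\varphi\cdot f\dx=-\int_\Omega\varphi\cdot f_j\dx
\qquad\text{for all }\varphi\in C_0^\infty(\Omega),\ j=1,\dots,n.
\end{equation}
\end{defn}

A separable metric space $(X,d)$ with a dense sequence $(z_i)$ is mapped isometrically into $\ell^\infty=(\ell^1)^*$ by the \emph{Kuratowski embedding}
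\[
\kappa(z):=\big(d(z,z_i)-d(z_i,z_1)\big)_{i\in\mathbb{N}}.
\]
The first result of \cite{CE21} says that Definition~\ref{def:W} cannot be combined with this embedding.

\begin{thm}[{\cite[Theorem~1.2]{CE21}}]\label{thm:triv}
Let $\Omega$ be a bounded domain, $X$ a complete separable metric space and $f\colon\Omega\to X$. Then $\kappa\circ f\in W^{1,p}(\Omega;\ell^\infty)$ exactly when $f$ is constant almost everywhere.
\end{thm}

The main theorem compares the following two spaces. A map $h\colon\Omega\to V^*$ is \emph{weak* measurable} if $\langle v,h\rangle$ is measurable for each $v\in V$. We write $h\in L^p_*(\Omega;V^*)$ if in addition $\|h\|\in L^p(\Omega)$.

\begin{defn}\label{def:main}
(a) A map $f\in L^p(\Omega;V^*)$ belongs to $W^{1,p}_*(\Omega;V^*)$ if there are $f_1,\dots,f_n\in L^p_*(\Omega;V^*)$ for which \eqref{eq:parts} holds with Gelfand integrals. We put
\[
|\nabla f|:=\Big(\sum_{j=1}^n\|f_j\|^2\Big)^{1/2},\qquad
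\|f\|_{W^{1,p}_*}:=\|f\|_{L^p}+\big\||\nabla f|\big\|_{L^p}.
\]

(b) A map $f\in L^p(\Omega;V)$ belongs to the \emph{Reshetnyak--Sobolev space} $R^{1,p}(\Omega;V)$ if there is a nonnegative $g\in L^p(\Omega)$ such that for each $\lambda\in V^*$
\[
\langle\lambda,f\rangle\in W^{1,p}(\Omega)\qquad\text{and}\qquad
|\nabla\langle\lambda,f\rangle|\leq\|\lambda\|\,g\quad\text{a.e.}
\]
Such a $g$ is a \emph{weak upper gradient} of $f$, and $\|f\|_{R^{1,p}}:=\|f\|_{L^p}+\inf_g\|g\|_{L^p}$.
\end{defn}

If $V$ is separable, then testing with a countable dense set shows that the $f_j$ in (a) are unique up to null sets. So in this case $\|f\|_{W^{1,p}_*}$ depends only on $f$.

\begin{thm}[{cf.\ \cite[Theorems~1.4 and~3.6]{CE21}}]\label{thm:main}
For every open $\Omega\subset\mathbb{R}^n$, every separable Banach space $Y$ and every $p\in[1,\infty)$,
\[
W^{1,p}_*(\Omega;Y^*)=R^{1,p}(\Omega;Y^*),\qquad
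\|\cdot\|_{R^{1,p}}\leq\|\cdot\|_{W^{1,p}_*}\leq\sqrt{n}\,\|\cdot\|_{R^{1,p}}.
\]
\end{thm}

The first inequality improves on the one in \cite{CE21} by a factor of $\sqrt n$.

The inclusion $W^{1,p}_*\subset R^{1,p}$ has the following difficulty. Definition~\ref{def:main}(b) asks about every $\lambda\in Y^{**}$, whereas the $f_j$ are only known to be measurable against elements of $Y$. We avoid it by never pairing $\lambda$ with $f_j$. Instead we apply $\lambda$ to the left side of \eqref{eq:parts}, which is a Bochner integral, and from the right side we keep only its norm.

\subsection{Organization}
Section~\ref{sec:2} recalls the two integrals and a standard fact on difference quotients, the latter for use in Theorem~\ref{thm:triv} only. The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:3}, with one proposition for each inclusion. In Section~\ref{sec:4} we pass to metric targets and deduce Theorem~\ref{thm:triv} from an inequality for second differences.

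\subsection{Credits and remarks}
The theorems are due to Creutz and Evseev, and the tools below are classical. What we contribute is the direct route from these tools to the theorems. The duality step in Proposition~\ref{prop:WR} is a weighted form of the textbook test for Sobolev regularity in \cite[Proposition~9.3]{Bre11}. The construction in Proposition~\ref{prop:RW} is the usual way of representing an operator by a weak* measurable function, going back to Gelfand and to Dunford and Pettis \cite{DP40}. The same device gives pointwise weak* derivatives in \cite{AK00} and \cite{HT08}; here it is applied directly to distributional derivatives. Theorem~\ref{thm:triv} rests on the fact that a distance function has a corner at its base point. This fact also drives \cite[Lemma~4.4]{CE21} and an example in \cite[Section~3.5]{CE23}.

\section{Calculus of Banach space valued functions}\label{sec:2}
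In this section $V$ denotes an arbitrary Banach space.

\subsection{Bochner and Gelfand integrals}
The Bochner integral of $h\in L^1(\Omega;V)$ commutes with all bounded functionals \cite[Section~3.2]{HKST15}:
\begin{equation}\label{eq:bochner}
\Big\langle\lambda,\int_\Omega h\dx\Big\rangle=\int_\Omega\langle\lambda,h\rangle\dx
\qquad\text{for all }\lambda\in V^*.
\end{equation}
The \emph{Gelfand integral} of $h\in L^1_*(\Omega;V^*)$ is the functional $v\mapsto\int_\Omega\langle v,h\rangle\dx$ on $V$. Directly from this definition,
\begin{equation}\label{eq:gelfand}
\Big\|\int_\Omega h\dx\Big\|\leq\int_\Omega\|h\|\dx .
\end{equation}
For $h\in L^1(\Omega;V^*)$ the two integrals agree, by \eqref{eq:bochner}. In particular, in Definition~\ref{def:main}(a) the left side of \eqref{eq:parts} is a Bochner integral.

\subsection{Difference quotients}
For fixed $j$ and $t\neq0$ we write
\[
D_th(x):=\frac{h(x+te_j)-h(x)}{t}.
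\]
The next lemma is well known, and we include its proof for completeness.

\begin{lem}\label{lem:quot}
If $h\in W^{1,p}(\Omega;\ell^\infty)$ and $K\subset\Omega$ is compact, then $D_th\to h_j$ in $L^1(K;\ell^\infty)$ as $t\to0$.
\end{lem}

\begin{proof}
Let $0<|t|<\operatorname{dist}(K,\mathbb{R}^n\setminus\Omega)$. Every $u\in W^{1,p}(\Omega)$ satisfies
\[
D_tu(x)=\int_0^1\partial_ju(x+ste_j)\,\mathrm{d}s\qquad\text{for a.e.\ }x\in K.
\]
Indeed, this holds for smooth $u$, and under mollification both sides converge in $L^1(K)$. We apply it to the countably many coordinates of $h$, whose $j$-th weak derivatives are the coordinates of $h_j$. Taking the supremum over the coordinates and integrating gives
\[
\int_K\|D_th-h_j\|\dx\leq\int_0^1\!\!\int_K\|h_j(x+ste_j)-h_j(x)\|\dx\,\mathrm{d}s.
\]
Extend $h_j$ by zero. Translation is continuous in $L^p(\mathbb{R}^n;\ell^\infty)$, by the scalar case and the density of simple functions. Hence the right side tends to $0$.
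\end{proof}

\section{Banach space valued Sobolev maps}\label{sec:3}
Here $\Omega\subset\mathbb{R}^n$ is any open set, $V$ is a Banach space and $Y$ is a separable Banach space.

\subsection{The inclusion $W^{1,p}_*\subset R^{1,p}$}

\begin{prop}\label{prop:WR}
If $f\in W^{1,p}_*(\Omega;V^*)$, then $f\in R^{1,p}(\Omega;V^*)$ and $|\nabla f|$ is a weak upper gradient of $f$.
\end{prop}

\begin{proof}
Fix $\lambda\in V^{**}$ and $j$. Put $u:=\langle\lambda,f\rangle\in L^p(\Omega)$, and let $\mu$ be the $\sigma$-finite measure $\|f_j\|\dx$. For $\varphi\in C_0^\infty(\Omega)$ we use \eqref{eq:bochner}, \eqref{eq:parts} and \eqref{eq:gelfand} in turn:
\[
\Big|\int_\Omega\partial_j\varphi\cdot u\dx\Big|
=\Big|\Big\langle\lambda,\int_\Omega\partial_j\varphi\cdot f\dx\Big\rangle\Big|
\leq\|\lambda\|\,\Big\|\int_\Omega\varphi\cdot f_j\dx\Big\|
\leq\|\lambda\|\,\|\varphi\|_{L^1(\mu)}.
\]
Thus $\varphi\mapsto-\int_\Omega\partial_j\varphi\cdot u\dx$ is a well defined functional of norm at most $\|\lambda\|$ on a subspace of $L^1(\mu)$. By the Hahn--Banach theorem and $L^1(\mu)^*=L^\infty(\mu)$, there is a measurable function $\theta$ with $|\theta|\leq\|\lambda\|$ and
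\[
-\int_\Omega\partial_j\varphi\cdot u\dx=\int_\Omega\varphi\cdot\theta\,\|f_j\|\dx
\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\]
This says that $u$ has the weak derivative $\partial_ju=\theta\|f_j\|\in L^p(\Omega)$. As $j$ was arbitrary, $u\in W^{1,p}(\Omega)$ and $|\nabla u|\leq\|\lambda\|\,|\nabla f|$ almost everywhere.
\end{proof}

\subsection{The inclusion $R^{1,p}\subset W^{1,p}_*$}

\begin{prop}\label{prop:RW}
If $f\in R^{1,p}(\Omega;Y^*)$ has the weak upper gradient $g$, then $f\in W^{1,p}_*(\Omega;Y^*)$ and $\|f_j\|\leq g$ almost everywhere for each $j$.
\end{prop}

\begin{proof}
Fix $j$ and a countable dense $\mathbb{Q}$-linear subspace $D\subset Y$. For each $y\in D\subset Y^{**}$ choose a function $w_y$ representing the weak derivative $\partial_j\langle y,f\rangle$. Each of the countably many relations
\[
w_{ay+bz}=aw_y+bw_z,\qquad|w_y|\leq\|y\|\,g<\infty\qquad(y,z\in D,\ a,b\in\mathbb{Q})
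\]
holds almost everywhere, so all of them hold outside one null set $N$. For $x\notin N$ the map $y\mapsto w_y(x)$ therefore extends by continuity to a functional $f_j(x)\in Y^*$ with $\|f_j(x)\|\leq g(x)$. On $N$ we put $f_j:=0$.

The function $\langle y,f_j\rangle$ is measurable for $y\in D$, and hence, as a pointwise limit, for all $y\in Y$. So is $\|f_j\|=\sup\{\langle y,f_j\rangle:y\in D,\ \|y\|<1\}$. Thus $f_j\in L^p_*(\Omega;Y^*)$. Finally, the two sides of \eqref{eq:parts} are elements of $Y^*$ that agree on $D$ by the choice of $w_y$. Since $D$ is dense, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:WR} gives one inclusion and the first inequality. Proposition~\ref{prop:RW} gives the other inclusion, with $|\nabla f|\leq\sqrt n\,g$ for every weak upper gradient $g$. This yields the second inequality.
\end{proof}

\begin{rem}
Although we will not need it, curves can also be avoided for nonseparable preduals, the setting of \cite{CE23} and \cite{Evs25}. Proposition~\ref{prop:WR} already covers this case. In Proposition~\ref{prop:RW} one replaces the countable set by averaging, another classical device.

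Let $f\in R^{1,p}(\Omega;V^*)$ and $w_v:=\partial_j\langle v,f\rangle$. Choose a sequence $(v_k)$ in the unit ball of $V$ for which $m:=\sup_k|w_{v_k}|\leq g$ has the largest possible $L^p$-norm. The maximum is attained because countably many sequences can be merged into one. By maximality, $|w_v|\leq\|v\|\,m$ a.e.\ for each $v\in V$. So the mean of $w_v$ over a ball $B(x,r)\subset\Omega$ is a linear functional of $v$ whose norm is at most the mean of $m$. At Lebesgue points $x$ of $m$, let $f_j(x)$ be a weak* cluster point of these functionals as $r\to0$, which exists by the Banach--Alaoglu theorem. Elsewhere put $f_j:=0$. Then $\|f_j\|\leq m$, and Lebesgue's differentiation theorem gives $\langle v,f_j\rangle=w_v$ a.e.\ for each $v$. Taking $v=v_k$ shows that $\|f_j\|=m$ a.e. Hence $f_j\in L^p_*(\Omega;V^*)$ and \eqref{eq:parts} holds, so $f\in W^{1,p}_*(\Omega;V^*)$.
\end{rem}

\section{Metric space valued Sobolev maps}\label{sec:4}
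From now on $\Omega$ is a bounded domain and $(X,d)$ is a complete metric space.

\subsection{The Sobolev space $W^{1,p}_*(\Omega;X)$}
As in \cite{CE21}, a map $f\colon\Omega\to X$ belongs to $R^{1,p}(\Omega;X)$ if $\iota\circ f\in R^{1,p}(\Omega;V)$, where $\iota$ is an isometric embedding of $X$ into a Banach space $V$. This class is the same for all $\iota$ and coincides with Reshetnyak's original one; see \cite[Lemma~2.16]{HT08} and \cite[Theorem~5.1]{Res97}. Applying Theorem~\ref{thm:main} to $\iota\circ f$ therefore gives the metric form of the characterization.

\begin{cor}[{\cite[Theorem~4.2]{CE21}}]
Let $\iota\colon X\to Y^*$ be an isometric embedding with $Y$ separable. Then $f\in R^{1,p}(\Omega;X)$ if and only if $\iota\circ f\in W^{1,p}_*(\Omega;Y^*)$.
\end{cor}

For separable $X$ one may take $\iota=\kappa$. The space $W^{1,p}_*(\Omega;X)$ of maps $f$ with $\kappa\circ f\in W^{1,p}_*(\Omega;\ell^\infty)$ is then equal to $R^{1,p}(\Omega;X)$.

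\subsection{Bochner derivatives and the Kuratowski embedding}
Let $X$ be separable and $a,b,c\in X$. The $i$-th coordinate of $\kappa(a)+\kappa(b)-2\kappa(c)$ is $d(a,z_i)+d(b,z_i)-2d(c,z_i)$. Choosing $z_i$ arbitrarily close to $c$ we obtain
\begin{equation}\label{eq:corner}
\|\kappa(a)+\kappa(b)-2\kappa(c)\|\geq d(a,c)+d(b,c)\geq\|\kappa(a)-\kappa(c)\|.
\end{equation}
So in $\kappa(X)$ second differences dominate first differences. This replaces the arclength reparametrization and the approximate continuity argument of \cite{CE21}.

\begin{proof}[Proof of Theorem~\ref{thm:triv}]
Put $h:=\kappa\circ f$. If $f$ is constant almost everywhere, then $h\in W^{1,p}(\Omega;\ell^\infty)$ with zero derivatives, because $\Omega$ is bounded.

Conversely, let $h\in W^{1,p}(\Omega;\ell^\infty)$, and fix $j$ and a compact set $K\subset\Omega$. For $x\in K$ and small $t>0$, inequality \eqref{eq:corner} with $a=f(x+te_j)$, $b=f(x-te_j)$ and $c=f(x)$ gives
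\[
\|D_th(x)\|\leq\|D_th(x)-D_{-t}h(x)\|.
\]
By Lemma~\ref{lem:quot}, both $D_th$ and $D_{-t}h$ tend to $h_j$ in $L^1(K;\ell^\infty)$. Integrating over $K$ and letting $t\to0$ therefore gives $\int_K\|h_j\|\dx=0$. Thus each of the countably many coordinates of $h$ has zero weak gradient, and so is constant almost everywhere on the connected set $\Omega$. Since $\kappa$ is injective, $f$ is constant almost everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK00}
L.~Ambrosio and B.~Kirchheim, \emph{Rectifiable sets in metric and Banach spaces}, Math. Ann. \textbf{318} (2000), 527--555.

\bibitem{Bre11}
H.~Brezis, \emph{Functional analysis, Sobolev spaces and partial differential equations}, Springer, New York, 2011.

\bibitem{CJP22}
I.~Caama\~no, J.~A.~Jaramillo and \'A.~Prieto, \emph{Characterizing Sobolev spaces of vector-valued functions}, J. Math. Anal. Appl. \textbf{514} (2022), 126250.

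\bibitem{CJPR21}
I.~Caama\~no, J.~A.~Jaramillo, \'A.~Prieto and A.~Ruiz de Alarc\'on, \emph{Sobolev spaces of vector-valued functions}, arXiv:2008.03040.

\bibitem{CE21}
P.~Creutz and N.~Evseev, \emph{An approach to metric space valued Sobolev maps via weak* derivatives}, arXiv:2106.15449. Numbering refers to the version of June 2021.

\bibitem{CE23}
P.~Creutz and N.~Evseev, \emph{Weak differentiability of metric space valued Sobolev maps}, arXiv:2303.17303.

\bibitem{DP40}
N.~Dunford and B.~J.~Pettis, \emph{Linear operations on summable functions}, Trans. Amer. Math. Soc. \textbf{47} (1940), 323--392.

\bibitem{Evs25}
N.~Evseev, \emph{Weak derivatives and metric differentiability almost everywhere}, arXiv:2511.02520.

\bibitem{HT08}
P.~Haj{\l}asz and J.~T.~Tyson, \emph{Sobolev Peano cubes}, Michigan Math. J. \textbf{56} (2008), 687--702.

\bibitem{HKST15}
J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~T.~Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, Cambridge, 2015.

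\bibitem{Res97}
Yu.~G.~Reshetnyak, \emph{Sobolev-type classes of functions with values in a metric space}, Siberian Math. J. \textbf{38} (1997), 567--583.

\end{thebibliography}

\end{document}
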